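\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathbf G}
\newcommand{\J}{\mathbf J}
\newcommand{\Th}{\mathbf\Theta}
\newcommand{\La}{\mathbf\Lambda}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Rem}{\operatorname{Rem}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Log-Free Risk Bounds for High Dimensional Time Series Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct the low-rank trend of $d$ dependent time series from $n$ noisy entries. Alquier, Marie and Rosier proved the rate $k(d+\tau)\log(n)/n$ for least squares, where $k$ is the rank and $\tau$ is the dimension of the temporal structure. We remove the logarithm, give a risk bound for every sampling distribution, and match it by a lower bound for all ranks and sample sizes. The rank-penalized estimator satisfies an oracle inequality with leading constant one. A robust variant keeps the optimal rate when the noise has only a finite variance. Finally, we find the minimax rate when mixing is replaced by a mere covariance bound, and show that it can be strictly slower.
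\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For independent observations, a $d\times T$ matrix of rank $k$ can be estimated from $n$ noisy entries at the rate $k(d+T)/n$, up to a logarithmic factor \cite{KLT11,NW12,K14}. This factor was removed by Klopp \cite{K15} when each entry is observed at most once. For sampling with replacement it was removed by Liu and Weng \cite{LW24}. They assume that the probability of each entry is bounded from below, that rows and columns are sampled almost evenly, and that $n\gtrsim(d\wedge T)\log^4(d+T)$. For an arbitrary sampling distribution, the bounds that we know of rest on sign-pattern counts or on global covering numbers \cite{SAJ04,ZK23}, and they keep a logarithm.

Alquier, Marie and Rosier \cite{AMR} treated the case where the rows are time series whose trend lies in a known space of dimension $\tau\le T$. They assume that the series are bounded and $\phi$-mixing, that no entry has probability larger than $\mathfrak c_\Pi/(dT)$, and that $d\vee\tau\le n\le dT$. Their Theorem 3.4 bounds the risk of least squares by
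\begin{equation}\label{old}
3\times(\text{approximation error})+O\left(\frac{k(d+\tau)\log(n)+\log(4/\alpha)}{n}\right)
\end{equation}
with probability $1-\alpha$. When $k$ is selected from the data, the factor $3$ becomes $12$. Their lower bound has no logarithm and holds for $k\lesssim(n/(d\vee\tau))^{1/3}$. They leave open whether the boundedness of the series can be avoided.

This paper contains the following results.
\begin{itemize}
\item For the same estimator, (\ref{old}) holds without $\log(n)$, and with any constant larger than $1$ in place of $3$ (Theorem \ref{main}). Our bound covers every $n$ and every sampling distribution. In this generality it appears to be new even for independent noise.
\item The bound is minimax for all $k$ and $n$ (Theorem \ref{lower}).
\item With a rank penalty, the leading constant is exactly $1$ (Theorem \ref{selection}).
\item Boundedness can be replaced by a finite variance, at no cost in the rate (Theorem \ref{robust}).
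\item Mixing cannot in general be replaced by a bound on the covariance. We determine the minimax rate under such a bound (Theorem \ref{nomixing}).
\end{itemize}
Unlike the convex programs of \cite{LW24}, our estimators are not known to be computable in polynomial time.

The proofs rely on the fact that low-rank matrices have a local entropy of order $k(d+\tau)$ in \emph{every} Euclidean seminorm, however degenerate. This follows from Warren's theorem \cite{W68} and a random hyperplane argument. The same argument appears in \cite[Lemma A.1]{UCB26}, for normalized polynomial images and a bandit problem, and we claim no priority for it. We apply it to the sampling norm, to the empirical norm, and to a random norm generated by the noise. We combine it with the offset symmetrization of \cite{LRS15}. The constant $1$ comes from a comparison with a midpoint, in the spirit of \cite{A07}, and from the subadditivity of the rank.

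Section \ref{setting} describes the model. Section \ref{risk} deals with a known rank, Section \ref{sel} with an unknown rank, and Section \ref{weak} with weaker assumptions on the noise. The proofs are in Section \ref{proofs}.

\medskip
\noindent\textbf{Notations and basic definitions.} We write $\|\cdot\|_{\mathcal F}$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_\infty$ for the Frobenius, spectral and entrywise supremum norms, and $\J$ for the $d\times T$ matrix of ones. The letter $C$ denotes a positive absolute constant that may change from line to line. The $\phi$-mixing coefficient $\phi(i)$ of a sequence $(Z_t)$ is the supremum of $|\mathbb P(B|A)-\mathbb P(B)|$ over $t$, $A\in\sigma(Z_s,s\le t)$ with $\mathbb P(A)>0$, and $B\in\sigma(Z_s,s\ge t+i)$.

\section{Setting of the problem and notations}\label{setting}

As in \cite{AMR}, the series are the rows of $\Th^0+\varepsilon$. The trend $\Th^0\in\R^{d\times T}$ is deterministic with $\|\Th^0\|_\infty\le\m_0$, and $\varepsilon$ is a centered random matrix. We observe $(\chi_i,Y_i)_{1\le i\le n}$, where
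\[
Y_i=\Th^0_{\chi_i}+\varepsilon_{\chi_i}+\xi_i .
\]
The positions $\chi_i\in\{1,\dots,d\}\times\{1,\dots,T\}$ are i.i.d. with an unknown law $\Pi=(p_{j,t})$. The errors $\xi_i$ are i.i.d. and centered. The three objects $(\chi_i)$, $(\xi_i)$ and $\varepsilon$ are independent. Put $p^*=\max_{j,t}p_{j,t}$ and
\[
\langle\A,\B\rangle_\Pi=\sum_{j,t}p_{j,t}\A_{j,t}\B_{j,t},\qquad
\langle\A,\B\rangle_n=\frac1n\sum_{i=1}^n\A_{\chi_i}\B_{\chi_i},
\]
with associated seminorms $\|\cdot\|_\Pi$ and $\|\cdot\|_n$. The risk and the least-squares criterion are
\[
R(\A)=\|\A-\Th^0\|_\Pi^2,\qquad r_n(\A)=\frac1n\sum_{i=1}^n(Y_i-\A_{\chi_i})^2 .
\]

The temporal structure is a known matrix $\La\in\R^{\tau\times T}$ with $\tau\le T$, on which we assume nothing. A complex basis is handled by taking real and imaginary parts. The \emph{periodic case} is $\La=(\mathbf I_\tau|\cdots|\mathbf I_\tau)$, and for $\tau=T$ it is ordinary matrix completion. For $1\le k\le d\wedge\tau$, let $D_k=k(d+\tau)$ and
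\[
\mathcal B=\{\mathbf T\La\;;\;\mathbf T\in\R^{d\times\tau},\ \|\mathbf T\La\|_\infty\le\m_0\},\qquad
\mathcal B_k=\{\A\in\mathcal B\;;\;\rk\A\le k\}.
\]
Given a nonempty closed set $\mathcal S\subset\mathcal B_k$, the least-squares estimator is
\[
\widehat\Th_k\in\arg\min_{\A\in\mathcal S}r_n(\A).
\]
The models of \cite{AMR}, whose factors have bounded entries, are subsets of $\mathcal B_k$. We do not assume that $\Th^0$ belongs to $\mathcal B$.

\section{Risk bound on $\widehat\Th_k$}\label{risk}

\subsection{Upper bound}
Dependence enters only through a Hoeffding inequality.

\begin{assumption}\label{H}
There is $\h\ge0$ such that, for all bounded measurable functions $f_{j,t}:\R\to\R$,
\[
\E\exp\Big(\sum_{j,t}\big(f_{j,t}(\varepsilon_{j,t})-\E f_{j,t}(\varepsilon_{j,t})\big)\Big)
\le\exp\Big(\frac\h2\sum_{j,t}\|f_{j,t}\|_\infty^2\Big).
\]
\end{assumption}

\begin{assumption}\label{tails}
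We have $\|\varepsilon\|_\infty\le\m_\varepsilon$ almost surely, and $\E\exp(|\xi_1|/\m_\xi)\le2$.
\end{assumption}

Independent entries satisfy Assumption \ref{H} with $\h=1$. The following examples are essentially known.

\begin{proposition}\label{examples}
Assumption \ref{H} holds in each of the following cases.
\begin{enumerate}
\item The rows are independent, with mixing coefficients at most $\phi(i)$, and $\h=16(1+\sum_{i=1}^{T-1}\phi(i))^2$.
\item The matrix $\varepsilon$ is Gaussian, and $\h$ is the spectral norm of the correlation matrix of its $dT$ entries.
\item The rows are independent copies of a function of a stationary, irreducible, aperiodic and geometrically ergodic Markov chain, and $\h$ depends only on the chain.
\end{enumerate}
\end{proposition}

Under Assumptions \ref{H} and \ref{tails}, we set
\[
\m=\m_0+\m_\varepsilon+\m_\xi\qquad\text{and}\qquad V=\frac{\m^2}n+\h\,\m_\varepsilon^2\,p^* .
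\]

\begin{theorem}\label{main}
Let Assumptions \ref{H} and \ref{tails} hold. For all $n$, $\Pi$, $\La$, $\eta\in(0,1]$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
\|\widehat\Th_k-\Th^0\|_\Pi^2\le(1+\eta)\min_{\A\in\mathcal S}\|\A-\Th^0\|_\Pi^2
+\frac{CV}\eta\left[k(d+\tau)+\log\frac1\alpha\right].
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Assume the hypotheses of \cite[Theorem 3.4]{AMR}, where $\Phi_\varepsilon=1+\sum_i\phi(i)^{1/2}$ is summed over the lags up to $T$, as in their Lemma 6.3. We may then take $\h=16\Phi_\varepsilon^2$ and, in their notation, $\m_\xi=2(\mathfrak v_\xi^{1/2}+\mathfrak c_\xi)$. Moreover $p^*\le\mathfrak c_\Pi/n$. Hence $V=O(1/n)$, and the logarithm disappears from (\ref{old}).
\item When $\varepsilon=0$, the rate is $\m^2k(d+\tau)/n$ for every $\Pi$. If in addition $\Th^0\in\mathcal S$ and $p_{j,t}\ge1/(\mu dT)$, the normalized Frobenius error is of order at most $\mu\m^2k(d+\tau)/n$. The bounds of \cite{LW24} have $\mu^2$ in place of $\mu$.
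\item Dependence costs nothing as long as $\h p^*n$ stays bounded. Under uniform sampling, $\h$ may thus be as large as $dT/n$.
\end{enumerate}

\subsection{Lower bound}

\begin{theorem}\label{lower}
Consider the periodic case with $\Pi$ uniform. Let $\xi_1\sim\mathcal N(0,\m_\xi^2/4)$. Let the entries of $\varepsilon$ be i.i.d. with density $\m_\varepsilon^{-1}\cos^2(\pi x/(2\m_\varepsilon))$ on $[-\m_\varepsilon,\m_\varepsilon]$. For all $n\ge1$ and $1\le k\le d\wedge\tau$,
\[
\inf_{\widehat\A}\sup_{\Th^0\in\mathcal B_k}\E R(\widehat\A)\ge
\frac1C\min\left\{\m_0^2,\ k(d+\tau)\left(\frac{\m_\xi^2+\m_0^2\mathbf 1_{2n\le d\tau}}n+\frac{\m_\varepsilon^2}{n\wedge dT}\right)\right\}.
\]
\end{theorem}

This noise satisfies Assumptions \ref{H} and \ref{tails} with $\h=1$, and we always have $R(\widehat\Th_k)\le4\m_0^2$. So, as soon as $2n\le d\tau$ or $\m_0\le\m_\xi+\m_\varepsilon$, the minimax risk over $\mathcal B_k$ is $\m_0^2\wedge(VD_k)$ up to absolute constants, and least squares attains it. Note that $\mathcal B_k$ is larger than the parameter set of the lower bound of \cite{AMR}.

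\section{Model selection}\label{sel}

Let $\mathcal C\subset\mathcal B$ be nonempty, closed and convex. Examples are $\mathcal B$ itself and its subset of nonnegative matrices. For $\mu>0$, consider
\[
\widehat\Th\in\arg\min_{\A\in\mathcal C}\{r_n(\A)+\mu\rk\A\}.
\]

\begin{theorem}\label{selection}
There is an absolute constant $C_0$ with the following property. Under Assumptions \ref{H} and \ref{tails}, if $\mu\ge C_0V(d+\tau)$, then with probability at least $1-\alpha$,
\[
\|\widehat\Th-\Th^0\|_\Pi^2\le\min_{\A\in\mathcal C}\left\{\|\A-\Th^0\|_\Pi^2+2\mu\rk\A\right\}+C_0V\log\frac1\alpha .
\]
\end{theorem}

The constant $1$ was obtained in \cite{KLT11} for the nuclear norm penalty, with independent noise, a known $\Pi$ and a logarithmic factor. Here the choice of $\mu$ requires only an upper bound on $V$.

\section{Weaker assumptions on the noise}\label{weak}

\subsection{Unbounded noise}
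We now drop Assumption \ref{tails}. Suppose that all the entries of $\varepsilon$ have the same law, as for identically distributed stationary rows, and that $\E\varepsilon_{1,1}^2+\E\xi_1^2\le\sigma^2$ with $\sigma$ known. Fix $\eta\in(0,1]$, and put $M=\m_0+\sigma$ and $\kappa=12M/\sqrt\eta$. Huber's loss is $H(u)=u^2$ for $|u|\le\kappa$, and $H(u)=2\kappa|u|-\kappa^2$ otherwise. Define
\begin{gather*}
\widehat{\mathbf F}\in\arg\min\Big\{\sum_{i=1}^nH(Y_i-\mathbf F_{\chi_i})\;;\;\mathbf F=\A+u\J,\ \A\in\mathcal S,\ |u|\le\sigma\Big\},\\
\widetilde\Th_k=\widehat{\mathbf F}+\Big(\frac1n\sum_{i=1}^n(Y_i-\widehat{\mathbf F}_{\chi_i})\Big)\J .
\end{gather*}
The intercept absorbs the bias of Huber's loss under asymmetric noise, and the last step removes this bias.

\begin{theorem}\label{robust}
Let Assumption \ref{H} hold, and let $\Sigma$ be the covariance matrix of the $dT$ entries of $\varepsilon$. For all $n$, $\Pi$ and $\La$,
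\[
\E R(\widetilde\Th_k)\le(1+\eta)\min_{\A\in\mathcal S}R(\A)+\frac{CM^2}{\eta^2}\Big(\frac1n+\h p^*\Big)k(d+\tau)+3p^*\|\Sigma\|_{\rm op}.
\]
\end{theorem}

For independent $\phi$-mixing rows, Ibragimov's inequality \cite{I62} bounds the covariance at lag $i$ by $2\phi(i)^{1/2}\sigma^2$, so that $\|\Sigma\|_{\rm op}\le4\Phi_\varepsilon\sigma^2$. In the stationary setting of \cite{AMR}, the rate $k(d+\tau)/n$ therefore needs only a finite variance, both for $\varepsilon$ and for $\xi$. The theorem also covers stationary Gaussian rows with a bounded spectral density, which need be neither bounded nor $\phi$-mixing.

\subsection{Noise without mixing}
We now drop Assumption \ref{H} instead, and take $\m_0=\m_\varepsilon=\m_\xi=1$ in Assumption \ref{tails}. Let $\mathcal P$ be the set of laws of $\varepsilon$ under which $\|\varepsilon\|_\infty\le1$ and the rows are independent and centered, with covariance matrices of spectral norm at most $1$. Put
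\[
\gamma=\log\frac{e\tau}k,\qquad
\rho=\min\left\{\frac\tau T,\ \frac kd\cdot\frac\gamma{\log(e+\gamma T/d)}\right\},\qquad
\psi=\frac{k(d+\tau)}{n\wedge dT}+\rho .
\]

\begin{theorem}\label{nomixing}
\begin{enumerate}
\item Suppose that $\mathfrak c^{-1}\le dTp_{j,t}\le\mathfrak c$ for all $(j,t)$. For every $\La$ and every law in $\mathcal P$,
\[
\E R(\widehat\Th_k)\le2\min_{\A\in\mathcal S}R(\A)+C\mathfrak c^3\psi .
\]
\item In the periodic case, with $\Pi$ uniform and $\xi_1\sim\mathcal N(0,1/4)$,
\[
\inf_{\widehat\A}\ \sup_{\Th^0\in\mathcal B_k}\ \sup_{\mathcal P}\ \E R(\widehat\A)\ge\frac{1\wedge\psi}C .
\]
\end{enumerate}
\end{theorem}

The minimax rate is thus $1\wedge\psi$, and least squares attains it again.

\medskip
\noindent\textbf{Remarks:}
\begin{enumerate}
\item If $n\le d(d+\tau)/\log(e\tau)$, then $\rho\le D_k/n$. In this range no mixing condition is needed for the rate of Theorem \ref{main}.
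\item If $d=T=\tau$, $k=1$ and $n=dT$, then $\psi$ exceeds $D_k/n$ by a factor of order $\log d/\log\log d$.
\item If $T=d\tau$, $k=1$ and $n=dT$, this factor is of order $d\wedge\tau$. In this example the lower bound also holds with i.i.d. rows (see the end of the proof). So even (\ref{old}) is false under a covariance bound alone.
\item Some questions remain open. We do not know the exact rate when boundedness and mixing are both dropped, nor whether the constant $1$ can be reached in Theorem \ref{robust}. We have not proved that the dependence on $\h$ is optimal.
\end{enumerate}

\section{Proofs}\label{proofs}

We first prove an exponential inequality which is uniform over low-rank matrices. We then deduce uniform bounds on the criterion, and finally the theorems.

\subsection{Exponential inequality}
A subset of a finite-dimensional space is called \emph{$D$-quadratic} if it is contained in the image of a polynomial map of degree at most $2$ defined on $\R^D$, with $D\ge1$. This property is preserved by affine maps. A matrix of rank at most $r$ whose rows lie in the row space of $\La$ can be written $\mathbf{UV}\La$, with $\mathbf U\in\R^{d\times r}$ and $\mathbf V\in\R^{r\times\tau}$. Hence these matrices form a $D_r$-quadratic set, where $D_r=r(d+\tau)$.

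\begin{lemma}\label{entropy}
Let $0<\epsilon\le r$, and let $x_1,\dots,x_m$ be points of a $D$-quadratic subset of a Euclidean space. If $\|x_i\|\le r$ for all $i$ and $\|x_i-x_j\|\ge\epsilon$ for $i\ne j$, then $m\le(550\,r/\epsilon)^{2D}$.
\end{lemma}

\begin{proof}
Let $y_i=(x_i,r)$. For $i\neq j$,
\[
\|y_i\|^2\|y_j\|^2-\langle y_i,y_j\rangle^2\ge r^2\|x_i-x_j\|^2\qquad\text{and}\qquad\|y_i\|\|y_j\|\le2r^2 .
\]
So the angle between $y_i$ and $y_j$ is at least $\epsilon/(2r)$. A standard Gaussian linear form therefore gives them opposite signs with probability at least $q=\epsilon/(2\pi r)$. Draw $N=\lfloor D+2q^{-1}\log m\rfloor$ independent forms. Since $\binom m2e^{-qN}<1$, there is a realization for which the $y_i$ have pairwise distinct sign vectors in $\{-1,1\}^N$.

By Warren's theorem \cite[Theorem 3]{W68}, $N\ge D$ polynomials of degree at most $2$ in $D$ variables take at most $(8eN/D)^D$ sign vectors in $\{-1,1\}^N$. With $u=D^{-1}\log m$, this gives
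\[
e^u\le8e\Big(1+\frac{2u}q\Big)\le\frac{32e}q\,e^{u/2}.
\]
Hence $m\le(32e/q)^{2D}$, and $64\pi e<550$.
\end{proof}

A \emph{Euclidean seminorm} is the composition of a linear map with a Euclidean norm.

\begin{proposition}\label{expo}
There is an absolute constant $c_0\ge1$ with the following property. Let $K\ni0$ be $D$-quadratic, and let $N$ be a Euclidean seminorm. Let $(Z_a)_{a\in K}$ be a continuous process such that $Z_0=0$ and $\E e^{\lambda(Z_a-Z_b)}\le e^{\lambda^2N(a-b)^2/2}$ for all $a,b\in K$ and $\lambda\in\R$. Then
\[
\E\exp\Big(\sup_{a\in K}\{Z_a-c_0N(a)^2\}\Big)\le e^{2D}.
\]
\end{proposition}

\begin{proof}
Let $K_r=\{a\in K\,;\,N(a)\le r\}$, and let $\mathcal N(\epsilon)$ be its covering number for $N$. Dudley's inequality \cite[Theorem 8.1.6]{V18} states that, with probability at least $1-2e^{-u^2}$,
\[
\sup_{K_r}Z\le C\Big(\int_0^r\sqrt{\log\mathcal N(\epsilon)}\,d\epsilon+ru\Big).
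\]
By Lemma \ref{entropy}, the right-hand side is at most $C_1r(\sqrt D+u)$ for an absolute constant $C_1\ge1$.

Fix $x\ge0$ and take $r=u=2^l\sqrt{D+x}$ for $l=0,1,\dots$. The failure probabilities add up to at most $2e^{-x}\sum_le^{-4^l}\le e^{-x}$. Outside this event, $Z_a\le2C_1\max\{D+x,4N(a)^2\}$ for every $a\in K$. Apply this conclusion to the pair $(4C_1Z,4C_1N)$, and put $c_0=32C_1^2$. The supremum in the statement then exceeds $(D+x)/2$ with probability at most $e^{-x}$. So its exponential has mean at most $2e^{D/2}\le e^{2D}$.
\end{proof}

\subsection{Preliminary uniform bounds}
We write $\Rem(s,D)$ for any nonnegative random variable $W$ such that
\[
\mathbb P\big(W>Cs(D+x)\big)\le e^{-x}\qquad\text{for all }x\ge0 .
\]
In an inequality indexed by $\Delta\in K$, the same variable serves for all $\Delta$. We have $\E\Rem(s,D)\le CsD$, and a sum of a bounded number of such variables is again $\Rem(s,D)$. By Markov's inequality, $\E e^{W/s}\le e^{2D}$ implies $W\le\Rem(s,D)$. Throughout, $\delta\in(0,1]$ is deterministic, and $\zeta_1,\dots,\zeta_n$ are fair signs, independent of each other and of everything else.

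\begin{lemma}\label{deviation}
Let $K\ni0$ be a $D$-quadratic set of matrices with entries in an interval $I$. Let $f$ be measurable, $L$-Lipschitz in its first argument $u\in I$, and zero at $u=0$. Put
\[
F_n(\Delta)=\frac1n\sum_{i=1}^nf(\Delta_{\chi_i},\chi_i,\varepsilon_{\chi_i},\xi_i),\qquad F(\Delta)=\E[F_n(\Delta)\,|\,\varepsilon].
\]
If $I\subset[-L,L]$, then for all $\Delta\in K$,
\begin{gather}
\|\Delta\|_n^2\le2\|\Delta\|_\Pi^2+\Rem(L^2/n,D),\qquad\|\Delta\|_\Pi^2\le2\|\Delta\|_n^2+\Rem(L^2/n,D),\label{norms}\\
|F_n(\Delta)-F(\Delta)|\le\delta\|\Delta\|_\Pi^2+\Rem(L^2/(\delta n),D).\label{sampling}
\end{gather}
Under Assumption \ref{H}, and whatever $I$, for all $\Delta\in K$,
\begin{equation}\label{dependent}
|F(\Delta)-\E F(\Delta)|\le\delta\|\Delta\|_\Pi^2+\Rem(\h L^2p^*/\delta,D).
\end{equation}
\end{lemma}

\begin{proof}
Work first conditionally on $\varepsilon$, so that the summands $f_i(\Delta)$ of $F_n$ are i.i.d. Let
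\[
W=\sup_K\{F_n(\Delta)-F(\Delta)-\delta(\|\Delta\|_n^2+\|\Delta\|_\Pi^2)\},\qquad\lambda=\frac{n\delta}{2c_0L^2}.
\]
Both $F(\Delta)$ and $\|\Delta\|_\Pi^2$ are expectations over an independent copy $(\chi_i',\xi_i')$ of the sample. By Jensen's inequality,
\[
\E e^{\lambda W}\le\E\exp\Big(\frac\lambda n\sup_K\sum_i\big\{f_i(\Delta)-f_i'(\Delta)-\delta(\Delta_{\chi_i}^2+\Delta_{\chi_i'}^2)\big\}\Big).
\]
Exchanging the two copies of the $i$-th observation changes the sign of $f_i-f_i'$ and preserves the last term. So we may multiply $f_i-f_i'$ by $\zeta_i$. Splitting the supremum in two and using the Cauchy--Schwarz inequality, we get
\[
\E e^{\lambda W}\le\E\exp\Big(\sup_K\Big\{\frac{2\lambda}n\sum_i\zeta_if_i(\Delta)-2\lambda\delta\|\Delta\|_n^2\Big\}\Big)\le e^{2D}.
\]
The last step is Proposition \ref{expo}, applied given the sample with $N(\Delta)^2=4\lambda^2L^2\|\Delta\|_n^2/n$. The same bound holds for $-f$. Therefore
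\[
|F_n(\Delta)-F(\Delta)|\le\delta(\|\Delta\|_n^2+\|\Delta\|_\Pi^2)+\Rem(L^2/(\delta n),D).
\]
Taking $\delta=1/3$ and $f=u^2$, which is $2L$-Lipschitz on $I$, gives (\ref{norms}). Replacing $\delta$ by $\delta/3$ and using (\ref{norms}) gives (\ref{sampling}).

Next, $F(\Delta)=\sum_{j,t}p_{j,t}\bar f_{j,t}(\Delta_{j,t},\varepsilon_{j,t})$, where $\bar f_{j,t}(u,z)=\E f(u,(j,t),z,\xi_1)$ is $L$-Lipschitz in $u$. Apply Assumption \ref{H} to the increments, and use $p_{j,t}^2\le p^*p_{j,t}$. The processes $\pm\lambda(F-\E F)$ then satisfy the hypotheses of Proposition \ref{expo} with $N(\Delta)^2=\lambda^2\h L^2p^*\|\Delta\|_\Pi^2$. The choice $\lambda=\delta/(c_0\h L^2p^*)$ gives (\ref{dependent}). If $\h L=0$, there is nothing to prove.
\end{proof}

Truncating the sub-exponential errors would bring a logarithm back. We write them instead as Gaussian mixtures and use a self-bounding argument.

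\begin{lemma}\label{subexp}
Let Assumption \ref{tails} hold, and let $K\ni0$ be a $D$-quadratic set of matrices with entries bounded by $2\m_0$. For all $\Delta\in K$,
\[
\frac2n\sum_{i=1}^n\xi_i\Delta_{\chi_i}\le\delta\|\Delta\|_n^2+\Rem(\m^2/(\delta n),D).
\]
\end{lemma}

\begin{proof}
Let $E_i,E_i'$ be standard exponential variables and $g_i$ standard Gaussian variables, all independent. The variables $\mathcal L_i=\sqrt{2E_i}\,g_i$, $E_i-E_i'$ and $\zeta_iE_i$ have the same Laplace law. Put $c_1=8c_0$.

\smallskip
\noindent\textbf{Step 1.} Let $K'\ni0$ be a $D$-quadratic subset of $[-1/(2c_1),1/(2c_1)]^n$. For a function $\varphi$ which is $1$-Lipschitz on this interval with $\varphi(0)=0$, define
\begin{align*}
P(\varphi)&=\E\exp\sup_{a\in K'}\Big\{\sum_i\varphi(a_i)\mathcal L_i-c_1\|a\|^2\Big\},\\
Q&=\E\exp\sup_{a\in K'}\Big\{c_1\sum_iE_ia_i^2-2c_1\|a\|^2\Big\}.
\end{align*}
Note that $Q<\infty$, because $c_1a_i^2\le1/4$. Given $(E_i)$, Proposition \ref{expo} with $N(a)^2=8\sum_iE_ia_i^2$ yields
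\[
\E\exp\sup_{a\in K'}\Big\{2\sum_i\varphi(a_i)\mathcal L_i-c_1\sum_iE_ia_i^2\Big\}\le e^{2D}.
\]
By the Cauchy--Schwarz inequality, $P(\varphi)\le e^DQ^{1/2}$. On the other hand, the expression in braces in $Q$ equals $\sum_ic_1a_i^2(E_i-\E E_i')-c_1\|a\|^2$. So Jensen's inequality gives $Q\le P(\varphi_0)$, where $\varphi_0(u)=c_1u^2$ is admissible. Hence $Q\le e^DQ^{1/2}$, that is, $Q\le e^{2D}$. It follows that $P(\mathrm{id})\le e^{2D}$.

\smallskip
\noindent\textbf{Step 2.} Let $\Psi\ge0$ be convex on $\R^n$. With coordinatewise products,
\begin{align*}
\E\Psi(\xi)\le\E\Psi(2\zeta|\xi|)&\le\E\Psi(2\m_\xi\zeta(1+E))\\
&\le\E\Psi(2\m_\xi\zeta(E'+E))\le\E\Psi(4\m_\xi\mathcal L).
\end{align*}
The first inequality is the usual symmetrization. For the second, $\mathbb P(|\xi_i|>u)\le2e^{-u/\m_\xi}$ provides a coupling with $|\xi_i|\le\m_\xi(1+E_i)$, and $v\mapsto\E\Psi(\zeta v)$ is convex and even in each coordinate. The last two inequalities follow from convexity.

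\smallskip
\noindent\textbf{Step 3.} Condition on $(\chi_i)$. Put $\lambda=\delta n/(64c_1\m^2)$ and $a_i=8\lambda\m_\xi\Delta_{\chi_i}/n$. Then $|a_i|\le1/(4c_1)$ and $c_1\|a\|^2\le\lambda\delta\|\Delta\|_n^2$. By Steps 2 and 1,
\[
\E\exp\Big(\lambda\sup_K\Big\{\frac2n\sum_i\xi_i\Delta_{\chi_i}-\delta\|\Delta\|_n^2\Big\}\Big)\le P(\mathrm{id})\le e^{2D}.\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
Let Assumption \ref{tails} hold, and fix $\B\in\mathcal B$ and $r\ge1$. For all $\A\in\mathcal B$ such that $\Delta=\A-\B$ has rank at most $r$,
\begin{equation}\label{key1}
R(\A)-R(\B)\le r_n(\A)-r_n(\B)+2\langle\varepsilon,\Delta\rangle_\Pi+\delta\|\Delta\|_\Pi^2+\Rem(\m^2/(\delta n),D_r).
\end{equation}
If Assumption \ref{H} also holds, then for all these $\A$,
\begin{equation}\label{key2}
R(\A)-R(\B)\le r_n(\A)-r_n(\B)+2\delta\|\Delta\|_\Pi^2+\Rem(V/\delta,D_r).
\end{equation}
\end{proposition}

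\begin{proof}
These matrices $\Delta$ form a $D_r$-quadratic set which contains $0$, with entries in $I=[-2\m_0,2\m_0]$. The function $f(u,\chi,z)=u^2+2u(\B_\chi-\Th^0_\chi-z)$ is $8\m$-Lipschitz on $I$ when $|z|\le\m_\varepsilon$. For this function,
\[
r_n(\A)-r_n(\B)=F_n(\Delta)-\frac2n\sum_i\xi_i\Delta_{\chi_i},\qquad
F(\Delta)=R(\A)-R(\B)-2\langle\varepsilon,\Delta\rangle_\Pi .
\]
Apply (\ref{sampling}) with $\delta/2$, Lemma \ref{subexp} with $\delta/4$, and then (\ref{norms}). This gives (\ref{key1}). To get (\ref{key2}), bound $2\langle\varepsilon,\Delta\rangle_\Pi$ by (\ref{dependent}), with $f=2uz$ and $L=2\m_\varepsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{examples}}
(1) This is the martingale argument of \cite{R00}. By independence, it suffices to treat one row $(\varepsilon_t)$. Let $a_t=\|f_t\|_\infty$ and $\phi(0)=1$. Let $\mathcal F_s=\sigma(\varepsilon_1,\dots,\varepsilon_s)$, with $\mathcal F_0$ trivial. For $t\ge s$, we have $|\E[f_t(\varepsilon_t)|\mathcal F_s]-\E f_t(\varepsilon_t)|\le2a_t\phi(t-s)$, and the mixing coefficients are nonincreasing. So the $s$-th Doob martingale increment of $\sum_tf_t(\varepsilon_t)$ is bounded by $b_s=4\sum_{t\ge s}\phi(t-s)a_t$. Young's convolution inequality gives $\sum_sb_s^2\le\h\sum_ta_t^2$, and the Azuma--Hoeffding bound concludes.

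(2) By \cite[Theorem 1]{CDP15}, $\E\prod g_{j,t}(\varepsilon_{j,t})\le\prod(\E g_{j,t}(\varepsilon_{j,t})^\h)^{1/\h}$ for nonnegative functions $g_{j,t}$. Take $g_{j,t}=\exp(f_{j,t})$ and apply Hoeffding's lemma to each factor.

(3) By the main theorem of \cite{DG15}, the centered sum along one row has tails at most $2\exp(-u^2/(M_0\sum_ta_t^2))$, where $M_0$ depends only on the chain. This is equivalent to the claim, up to a constant.\qed

\subsection{Proof of Theorem \ref{main}}
Let $\B$ minimize $R$ over $\mathcal S$. Apply (\ref{key2}) to $\A=\widehat\Th_k$, with $r=2k$ and $\delta=\eta/12$. We have $r_n(\A)\le r_n(\B)$ and $\|\Delta\|_\Pi^2\le2R(\A)+2R(\B)$. Therefore
\[
(1-\eta/3)R(\widehat\Th_k)\le(1+\eta/3)R(\B)+\Rem(V/\eta,D_k).
\]
It remains to note that $(1+\eta/3)/(1-\eta/3)\le1+\eta$.\qed

\subsection{Proof of Theorem \ref{lower}}
We use Assouad's method \cite{T09} in the following form.

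\begin{lemma}\label{assouad}
Let $\mathcal E_1,\dots,\mathcal E_N$ be subspaces, orthogonal for $\langle\cdot,\cdot\rangle_\Pi$. Consider a prior on $\Th^0$ and on the law of the noise, under which the projection of $\Th^0$ on $\mathcal E_b$ has norm $\omega_b\beta$, where $\omega_b\in\{0,1\}$ is a fair bit. Suppose that, for each $b$, the laws of the data given $\omega_b=0$ and given $\omega_b=1$ are at total variation distance at most $3/4$. Then every estimator has Bayes risk at least $N\beta^2/32$.
\end{lemma}

\begin{proof}
Guess that $\omega_b=1$ when the projection of the estimator on $\mathcal E_b$ has norm larger than $\beta/2$. The guess is wrong with probability at least $1/8$, and the squared error in $\mathcal E_b$ is then at least $\beta^2/4$.
\end{proof}

Let $1\le w\le w^*=\lfloor(d\wedge\tau)/k\rfloor$. If $d\ge\tau$, choose $k$ disjoint groups of $w$ columns in the $d\times\tau$ array, and call \emph{cell} the intersection of a row with a group. If $d<\tau$, exchange the roles of rows and columns. Extend the cells periodically. There are $N=k(d\vee\tau)\ge D_k/2$ cells, each of probability $q=w/(d\tau)$.

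Let $\Th^0$ equal $a\omega_b$ on cell $b$ and $0$ outside the cells, where $0<a\le\m_0$ and the $\omega_b$ are independent fair bits. Then $\Th^0\in\mathcal B_k$ and $\beta^2=qa^2$. Let $v$ be the total variation distance between the laws of the data when one bit is flipped and the others are fixed. We bound $v$ in three ways.
\begin{itemize}
\item Reveal $\varepsilon$. The Kullback--Leibler divergence is $2nqa^2/\m_\xi^2$, so $v^2\le nqa^2/\m_\xi^2$ by Pinsker's inequality.
\item Reveal $(\xi_i)$. If $g$ is the density of $\varepsilon_{1,1}$, then
\[
\int\big(\sqrt{g(x-a)}-\sqrt{g(x)}\big)^2dx\le a^2\int\big((\sqrt g)'\big)^2\le\frac{3a^2}{\m_\varepsilon^2}.
\]
The expected number of distinct entries observed in the cell is at most $q(n\wedge dT)$. The squared Hellinger distance is subadditive and dominates $v^2$, so $v^2\le3q(n\wedge dT)a^2/\m_\varepsilon^2$.
\item The bit has no effect unless its cell is sampled, so $v\le nq$.
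\end{itemize}
Take first $w=w^*$, so that $Nq\ge1/2$, and
\[
a^2=\m_0^2\wedge\frac1{12q}\max\Big\{\frac{\m_\xi^2}n,\frac{\m_\varepsilon^2}{n\wedge dT}\Big\}.
\]
Then $v\le1/2$, and Lemma \ref{assouad} gives the theorem without the term $\m_0^2\mathbf 1_{2n\le d\tau}$. If $2n\le d\tau$, take instead $a=\m_0$ and $w=w^*\wedge\lfloor d\tau/(2n)\rfloor$. Then $v\le1/2$ and $Nq\ge\min\{1/2,N/(4n)\}$, which gives the remaining term.\qed

\subsection{Proof of Theorem \ref{selection}}
Let $\B$ attain the minimum in the statement. Put $r=\rk\B$, $\widehat r=\rk\widehat\Th$ and $\Delta=\widehat\Th-\B$. We may assume that $\Delta\ne0$. Comparing $\widehat\Th$ with $\B$ gives
\[
r_n(\widehat\Th)-r_n(\B)\le\mu(r-\widehat r).
\]
The midpoint $(\widehat\Th+\B)/2$ belongs to $\mathcal C$ and has rank at most $\widehat r+r$. The value of $r_n$ at this point is $\frac12r_n(\widehat\Th)+\frac12r_n(\B)-\frac14\|\Delta\|_n^2$. Comparing $\widehat\Th$ with it gives
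\[
r_n(\widehat\Th)-r_n(\B)\le2\mu r-\tfrac12\|\Delta\|_n^2 .
\]
The average of these two inequalities is
\begin{equation}\label{mid}
r_n(\widehat\Th)-r_n(\B)\le\tfrac32\mu r-\tfrac12\mu\widehat r-\tfrac14\|\Delta\|_n^2 .
\end{equation}

Let $x=\log(1/\alpha)$. For each rank $l\ge1$, combine (\ref{key2}) for $\delta=1/16$ with the second inequality of (\ref{norms}), at confidence level $1-e^{-x-l}$. Since $\sum_{l\ge1}e^{-l}\le1$ and $l\le D_l$, a union bound shows that, with probability at least $1-\alpha$, all $\A\in\mathcal B$ satisfy
\[
R(\A)-R(\B)\le r_n(\A)-r_n(\B)+\tfrac14\|\A-\B\|_n^2+C_2V\big[(d+\tau)\rk(\A-\B)+x\big],
\]
where $C_2$ is absolute. Take $\A=\widehat\Th$ and $C_0=2C_2$. As $\rk\Delta\le r+\widehat r$ and $C_2V(d+\tau)\le\mu/2$, inequality (\ref{mid}) yields $R(\widehat\Th)-R(\B)\le2\mu r+C_2Vx$.\qed

\subsection{Proof of Theorem \ref{robust}}
Put $\delta=\eta/100$, $Z=\varepsilon_{1,1}+\xi_1$ and $\Psi(u)=\E H(Z-u)$.

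\smallskip
\noindent\textbf{Step 1: the bias is a constant.} The function $\Psi'$ is Lipschitz, and $\Psi''(u)=2\mathbb P(|Z-u|\le\kappa)$ almost everywhere. By Chebyshev's inequality, $2(1-\delta)\le\Psi''\le2$ on $[-2M,2M]$. Since $\E Z=0$,
\[
|\Psi'(0)|\le2\E(|Z|-\kappa)_+\le\frac{\sigma^2}{2\kappa}\le\sigma .
\]
So $\Psi'(b)=0$ for some $b\in[-\sigma,\sigma]$, and
\begin{equation}\label{curv}
(1-\delta)(u-b)^2\le\Psi(u)-\Psi(b)\le(u-b)^2\qquad\text{for }|u|\le2M .
\end{equation}
All the entries of $\varepsilon$ have the same law. Thus $\E H(Y_1-\mathbf F_{\chi_1})=\sum_{j,t}p_{j,t}\Psi(\mathbf F_{j,t}-\Th^0_{j,t})$ for every deterministic $\mathbf F$.

\smallskip
\noindent\textbf{Step 2: risk of $\widehat{\mathbf F}$.} Let $\B$ minimize $R$ over $\mathcal S$. Put
\[
\Delta=\widehat{\mathbf F}-\B-b\J,\qquad\G=\widehat{\mathbf F}-\Th^0-b\J,
\]
so that $\|\Delta\|_\Pi^2\le2\|\G\|_\Pi^2+2R(\B)$. The matrix $\Delta$ belongs to the set of matrices $\A-\B+(u-b)\J$ with $\A\in\mathcal S$ and $|u|\le\sigma$. This set is $(D_k+1)$-quadratic, contains $0$, and has entries bounded by $2M$.

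Apply (\ref{sampling}) and (\ref{dependent}) to $f=H(Y-\B_\chi-b-u)-H(Y-\B_\chi-b)$, where $Y=\Th^0_\chi+\varepsilon_\chi+\xi$. This function is $2\kappa$-Lipschitz in $u$, and $F_n(\Delta)\le0$ by definition of $\widehat{\mathbf F}$. Together with (\ref{curv}), this gives
\[
(1-\delta)\|\G\|_\Pi^2-R(\B)\le2\delta\|\Delta\|_\Pi^2+\Rem(s,D_k),\qquad s=\frac{M^2}{\eta^2}\Big(\frac1n+\h p^*\Big).
\]
Hence $(1-5\delta)\|\G\|_\Pi^2\le(1+4\delta)R(\B)+\Rem(s,D_k)$.

\smallskip
\noindent\textbf{Step 3: recentering.} Let $\bar Z=\frac1n\sum_i(\varepsilon_{\chi_i}+\xi_i)$ and $\theta(\A)=\langle\A,\J\rangle_\Pi-\langle\A,\J\rangle_n$. Then
\[
\widetilde\Th_k-\Th^0=\big(\G-\langle\G,\J\rangle_\Pi\J\big)+\big(\bar Z+\theta(\Delta)+\theta(\B-\Th^0)\big)\J .
\]
The two terms are orthogonal and $\|\J\|_\Pi=1$, so
\[
R(\widetilde\Th_k)\le\|\G\|_\Pi^2+3\bar Z^2+3\theta(\Delta)^2+3\theta(\B-\Th^0)^2 .
\]
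Conditioning on $\varepsilon$ shows that $\E\bar Z^2\le p^*\|\Sigma\|_{\rm op}+\sigma^2/n$. We also have $\E\theta(\B-\Th^0)^2\le4\m_0^2/n$. Finally, (\ref{sampling}) with $f=4Mu$ gives
\[
\theta(\Delta)^2\le4M|\theta(\Delta)|\le\delta\|\Delta\|_\Pi^2+\Rem(s,D_k).
\]
We take expectations and use Step 2. The coefficient of $R(\B)$ is at most $(1+6\delta)(1+4\delta)/(1-5\delta)+6\delta\le1+\eta$.\qed

\subsection{Proof of Theorem \ref{nomixing}}
Put $\nu=d/T$ and $s=\log(e+\gamma/\nu)\ge1$, so that $\rho=\min\{\tau/T,k\gamma/(ds)\}$.

\smallskip
\noindent\textbf{Upper bound.} Let $\widetilde\varepsilon_{j,t}=dTp_{j,t}\varepsilon_{j,t}/\mathfrak c$. The law of $\widetilde\varepsilon$ also belongs to $\mathcal P$. Let $\mathbf Q\in\R^{T\times\tau}$ have orthonormal columns whose span contains the rows of $\La$. Put $\mathbf S=T^{-1}\mathbf Q^*\widetilde\varepsilon^*\widetilde\varepsilon\,\mathbf Q$, and let $\Gamma$ be the sum of its $k$ largest eigenvalues.

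Let $\B$ minimize $R$ over $\mathcal S$. The matrix $\Delta=\widehat\Th_k-\B$ has rank at most $2k$, and $\Delta=\Delta\mathbf{QQ}^*$. Therefore
\[
2\langle\varepsilon,\Delta\rangle_\Pi\le\frac{2\mathfrak c}{dT}\sqrt{2T\Gamma}\,\|\Delta\|_{\mathcal F}
\le2\sqrt{\frac{2\mathfrak c^3\Gamma}d}\,\|\Delta\|_\Pi\le\delta\|\Delta\|_\Pi^2+\frac{2\mathfrak c^3\Gamma}{\delta d}.
\]
Insert this in (\ref{key1}) with $\delta=1/12$. As in the proof of Theorem \ref{main}, we get
\[
\E R(\widehat\Th_k)\le2R(\B)+C\frac{D_k}n+C\mathfrak c^3\frac{\E\Gamma}d .
\]

The matrix $\mathbf S$ is a sum of $d$ independent positive semidefinite matrices of norm at most $1$, and $\|\E\mathbf S\|_{\rm op}\le\nu$. For such sums, the matrix Chernoff estimate \cite[Lemmas 3.4 and 5.8]{T12} reads $\E\operatorname{trace}e^{s\mathbf S}\le\tau\exp((e^s-1)\nu)$. By Jensen's inequality,
\[
\exp\Big(\frac{s\,\E\Gamma}k\Big)\le\frac1k\E\operatorname{trace}e^{s\mathbf S}\le\exp\big(2\gamma+(e-1)\nu\big).
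\]
So $\E\Gamma\le2k\gamma/s+2k\nu$. We also have $\E\Gamma\le\E\operatorname{trace}\mathbf S\le\tau\nu$. Hence $\E\Gamma/d\le2\rho+2k/T$, and $k/T\le D_k/(dT)$. This proves (1).

\smallskip
\noindent\textbf{Lower bound.} The noise of Theorem \ref{lower} belongs to $\mathcal P$, so it suffices to bound the minimax risk from below by $\rho/C$. If $\tau<4k$ or $d<8k$, then $\rho\le\tau/T\le8D_k/(dT)$, and Theorem \ref{lower} is again enough. We thus assume that $g=\lfloor\tau/k\rfloor\ge4$ and $d\ge8k$.

The vectors $u_l=(\cos(2\pi lt/\tau-\pi/4))_{1\le t\le T}$, for $1\le l\le\tau$, are $\tau$-periodic and orthogonal, with $\|u_l\|_\infty\le1$ and $\|u_l\|^2=T/2$. Take $a\in(0,1]$, an integer $m\ge1$ and $q=1/(a^2T)$, such that
\begin{equation}\label{cond}
\tau q\le1,\qquad km\le\frac d2,\qquad\Big(1+\frac{2m}{dq}\Big)^m\le g .
\end{equation}
Call \emph{generic} a random row which equals each of the $2\tau$ vectors $\pm au_l$ with probability $q/2$, and $0$ otherwise. It is centered and bounded by $1$, and its covariance has norm $1/2$.

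We now define the prior. Fix $k$ disjoint groups of $g$ indices in $\{1,\dots,\tau\}$. Draw disjoint sets $I_1,\dots,I_k$ of $m$ rows each, uniformly at random. Independently, draw for each $b\le k$ a fair bit $\omega_b$ and a uniform index $l_b$ in the $b$-th group. If $\omega_b=1$, each row of $I_b$ has trend $\pm au_{l_b}$, with an independent fair sign, and has no noise. All the other rows have zero trend and independent generic noise. For every draw, $\Th^0\in\mathcal B_k$ and the law of $\varepsilon$ belongs to $\mathcal P$. Let $\mathcal E_b$ consist of the matrices whose rows are spanned by the $u_l$ of the $b$-th group. In the notation of Lemma \ref{assouad}, $\beta^2=ma^2/(2d)$.

Fix $b$, reveal the whole matrix $\Th^0+\varepsilon$, and condition on the variables attached to the other groups. Only the $d'\ge d/2$ rows outside $\bigcup_{b'\ne b}I_{b'}$ carry information on $\omega_b$. If $\omega_b=0$, they are i.i.d. generic. If $\omega_b=1$, their likelihood ratio is the average, over $(I,l)=(I_b,l_b)$, of
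\[
L_{I,l}=q^{-m}\,\mathbf 1\{\text{every row of }I\text{ equals }\pm au_l\}.
\]
Under $\omega_b=0$, the mean of $L_{I,l}L_{I',l'}$ is $q^{-|I\cap I'|}$ if $l=l'$, and is at most $1$ otherwise. Let $I$ and $I'$ be independent and uniform. A given set of $i$ rows lies in $I'$ with probability at most $(m/d')^i$. Hence the chi-square divergence is at most
\[
\frac1g\,\E q^{-|I\cap I'|}=\frac1g\sum_{i=0}^m\Big(\frac1q-1\Big)^i\,\E\binom{|I\cap I'|}i\le\frac1g\Big(1+\frac m{d'q}\Big)^m\le1 .
\]
The total variation distance is therefore at most $1/2$. By Lemma \ref{assouad}, the minimax risk is at least $kma^2/(64d)$. It remains to choose $a$ and $m$.
\begin{itemize}
\item If $\nu g\le4$, take $m=1$ and $a^2=\nu g/4$. Then $dq=4/g$ and $\tau q\le8k/d\le1$, so (\ref{cond}) holds. Moreover $kma^2/d=kg/(4T)\ge\tau/(8T)\ge\rho/8$.
\item If $\nu g>4$, take $a=1$, so that $dq=\nu$. The last condition in (\ref{cond}) holds for $m=1$. It also holds for every $m\le\gamma/(2s)$, because then $m\log(1+2m/\nu)\le\gamma/2\le\log g$. Take $m=1\vee\lfloor\frac12\min\{\gamma/s,d/k\}\rfloor$. Then $km/d\ge\frac14\min\{k\gamma/(ds),1\}\ge\rho/4$.
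\end{itemize}
This proves (2).

Finally, let $k=1$, $T=d\tau$, $\tau\ge4$ and $d\ge16$. We are then in the first case, with $\tau q=4/d$. Adding generic noise to the single row of $I_1$ makes the rows of $\varepsilon$ i.i.d., and changes the total variation distance by at most $4/d\le1/4$. So Lemma \ref{assouad} still applies, as claimed in the third remark after Theorem \ref{nomixing}.\qed

\end{document}
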